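\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[BSDEs with time-changed L\'evy noise]
{BSDEs with time-changed L\'evy noise: a Hilbert space proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Di Nunno and Sjursen on existence and
uniqueness for backward stochastic differential equations (BSDEs) driven by
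time-changed L\'evy noise. The integral representation behind it is proved
directly: for a bounded exponential of the noise, the exact error of
approximation by an elementary integral is the mean error of a Riemann sum for
$\int e^{-a}\,da$. One contraction on the whole time interval then solves the
equation. It\^o's formula is not used.
\end{abstract}

\maketitle

\section{Introduction}

We consider the backward stochastic differential equation
\begin{equation}\label{eq:bsde}
Y_t=\xi+\int_t^T g_s(\lambda_s,Y_s,\phi_s)\,ds
      -\int_t^T\!\!\int_\RR\phi_s(z)\,\mu(ds,dz),\qquad t\in[0,T].
\end{equation}
Given a random intensity $\lambda$, the noise $\mu$ is Gaussian on $\{z=0\}$ and
centered Poisson on $\{z\neq0\}$. The filtration contains the past of the noise
and the entire time-change. Di Nunno and Sjursen \cite[Theorem 4.5]{DS14} proved
that \eqref{eq:bsde} has a unique solution for every square integrable $\xi$ and
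every Lipschitz driver $g$. Their proof rests on the representation
\begin{equation}\label{eq:rep}
\xi=\E[\xi\,|\,\Ff^\Lambda]+\int_0^T\!\!\int_\RR\phi_s(z)\,\mu(ds,dz)
\end{equation}
of square integrable random variables, where $\Ff^\Lambda$ is generated by the
time-change \cite[Theorem 3.3]{DS14}. We prove both results, in their original
generality, by two applications of Pythagoras' theorem. Beyond the definition of
the stochastic integral, the tools are the uniqueness of Fourier transforms,
Banach's fixed point theorem and Doob's inequality. The last of these serves
only to show that $\sup_t|Y_t|$ is square integrable.

\medskip

In \cite{DS14}, formula \eqref{eq:rep} comes from It\^o's formula for real
exponentials, whose integrability and totality are taken from \cite{Yab07}. The
BSDE is then solved on short intervals and the pieces are joined. Known methods
shorten both steps. One can apply It\^o's formula with jumps to complex
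exponentials, as is done for L\'evy processes in \cite[Section 4.2]{App09}, and
apply it again to $e^{\beta t}Y_t^2$ to obtain a global contraction, as in
\cite{EPQ97}. Other routes to representations of type \eqref{eq:rep} go through
the martingale problem \cite[Theorem III.4.34]{JS03}, orthogonal polynomials
\cite{DS13}, or the Fock space representation \cite{LP11}.

Our simplification is to replace these tools by one calculation with
characteristic functions. The Gaussian and the centered Poisson characteristic
exponents both satisfy
\[
|\Psi'|^2=-2\operatorname{Re}\Psi .
\]
For an exponential of the noise, this identity turns Bessel's inequality into
the comparison of $\int e^{-a}\,da$ with a lower Riemann sum. Refining the
partition gives equality, and hence \eqref{eq:rep}. The two kinds of noise are
treated together. No quadratic variation, exponential moment or conditioning on
individual paths of $\lambda$ is involved.

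The second step combines known ideas. The exponential weight is that of
\cite{EPQ97}. A priori estimates based on orthogonality instead of It\^o's
formula appear in \cite{EH97,PPS18}. Iterating on the drift alone, instead of
the pair $(Y,\phi)$, is the idea of \cite{LLQ11}; see also \cite{CN17}. In the
present setting these reduce to a single inequality.

\medskip

Section 2 describes the noise and its integral. Section 3 proves
\eqref{eq:rep}, and Section 4 solves \eqref{eq:bsde}. We do not revisit the
results of \cite{DS14} on linear equations, comparison and optimal control.

\section{The framework}

\subsection{The random measures}

Let $(\Omega,\Ff,\Prob)$ be a complete probability space, $T>0$ and
$\RR_0=\RR\setminus\{0\}$. All processes are jointly measurable in $(t,\omega)$.
Fix a $\sigma$-finite Borel measure $\nu$ on $\RR_0$ and a process
$\lambda=(\lambda^B,\lambda^H)$ with non-negative components such that
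$\E\int_0^T(\lambda^B_t+\lambda^H_t)\,dt<\infty$. Put
\[
\Lambda(dt,dz)=\lambda^B_t\,dt\,\delta_0(dz)+\lambda^H_t\,dt\,\nu(dz),
\]
and let $\Ff^\Lambda$ be generated by the values of $\Lambda$. A \emph{cell} is
a Borel set $\Delta$ with $\E\Lambda(\Delta)<\infty$ that lies either in
$[0,T]\times\{0\}$ (a \emph{Gaussian} cell) or in $[0,T]\times\RR_0$
(a \emph{Poisson} cell). Countably many cells cover $[0,T]\times\RR$.

\begin{definition}\label{def:noise}
The noise $\mu$ is a signed random measure such that, conditionally on
$\Ff^\Lambda$,
\begin{enumerate}
\item[A1)] on a Gaussian cell, $\mu(\Delta)$ is normal with mean $0$ and
variance $\Lambda(\Delta)$;
\item[A2)] on a Poisson cell, $\mu(\Delta)+\Lambda(\Delta)$ is Poisson with mean
$\Lambda(\Delta)$;
\item[A3)] the values of $\mu$ on finitely many disjoint cells are independent.
\end{enumerate}
\end{definition}

This is the mixture of a conditional Brownian measure and a centered doubly
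stochastic Poisson measure considered in \cite[Section 2]{DS14}.

\subsection{Non-anticipating integration}

Let $\Gg_t$ be generated by $\Ff^\Lambda$, the null sets, and the values of
$\mu$ on cells in $[0,t]\times\RR$. Write $\GG=(\Gg_t)_{t\in[0,T]}$. Then
$\Gg_0$ is the completion of $\Ff^\Lambda$. By A3), for cells in
$(t,T]\times\RR$ the properties A1)--A3) also hold conditionally on $\Gg_t$.

Let $\II$ be the Hilbert space of $\GG$-predictable random fields $\phi$ with
\[
\|\phi\|_\II^2:=\E\int_0^T|\phi_t|_\lambda^2\,dt<\infty,\qquad
|\phi_t|_\lambda^2:=\lambda^B_t|\phi_t(0)|^2
+\lambda^H_t\int_{\RR_0}|\phi_t(z)|^2\,\nu(dz),
\]
where $0\cdot\infty=0$. The integral
$I(\phi)=\int_0^T\!\int_\RR\phi_s(z)\,\mu(ds,dz)$ is, by its usual construction
\cite{DE10}, the linear isometry $I:\II\to L^2(\Gg_T)$ such that
\[
I(U\ind_\Delta)=U\mu(\Delta)
\]
for every cell $\Delta\subset(t,T]\times\RR$ and every bounded
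$\Gg_t$-measurable $U$. It satisfies
\begin{equation}\label{eq:mart}
I_t(\phi):=I(\phi\ind_{(0,t]})=\E[I(\phi)\,|\,\Gg_t],\qquad I_0(\phi)=0 .
\end{equation}
This martingale is continuous in $L^2$, so it has a c\`adl\`ag modification,
which we always use.

\section{Representation of random variables and martingales}

In this section we allow complex values and extend $I$ linearly. Take
$G\in\Gg_0$, disjoint cells $\Delta_1,\dots,\Delta_n$ and real numbers
$u_1,\dots,u_n$, and set
\begin{equation}\label{eq:zeta}
\zeta=\ind_G\exp\Big\{i\sum_j u_j\mu(\Delta_j)\Big\},\qquad
M_t=\E[\zeta\,|\,\Gg_t].
\end{equation}
Put $k_j=iu_j$ if $\Delta_j$ is Gaussian and $k_j=e^{iu_j}-1$ if it is Poisson,
and define
\[
k=\sum_j k_j\ind_{\Delta_j},\qquad A_t=\int_t^T\!\!\int_\RR|k|^2\,d\Lambda .
\]
Almost surely $A$ is finite, continuous and non-increasing, with $A_T=0$.

\begin{lemma}\label{lem:char}
For $0\le s<t\le T$,
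\[
|M_s|^2=\ind_G\,e^{-A_s},\qquad
\E\Big[\zeta\,\overline{I(k\ind_{(s,t]})}\,\Big|\,\Gg_s\Big]=M_s\,(A_s-A_t).
\]
\end{lemma}

\begin{proof}
Cutting the cells at times $s$ and $t$ changes neither $\zeta$ nor $k$. We may
thus assume that each cell lies over one of the intervals $[0,s]$, $(s,t]$,
$(t,T]$. Let $J$ be the set of indices of the cells over $(s,T]$. By A1)--A3),
\begin{equation}\label{eq:product}
M_s=\ind_G\prod_{j\notin J}e^{iu_j\mu(\Delta_j)}
          \prod_{j\in J}e^{\Psi_j(u_j)\Lambda(\Delta_j)},
\end{equation}
where $\Psi_j(u)=-u^2/2$ for a Gaussian cell and $\Psi_j(u)=e^{iu}-1-iu$ for a
Poisson cell. In both cases
\[
2\operatorname{Re}\Psi_j(u_j)=-|k_j|^2,\qquad \Psi_j'(u_j)=ik_j .
\]
Taking the modulus in \eqref{eq:product} gives the first claim. Differentiating
\eqref{eq:product} in $u_j$, $j\in J$, which is allowed because $\mu(\Delta_j)$
is integrable, gives
\[
\E[\zeta\,\mu(\Delta_j)\,|\,\Gg_s]=k_j\Lambda(\Delta_j)M_s .
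\]
Multiply by $\overline{k_j}$ and sum over the cells over $(s,t]$ to obtain the
second claim.
\end{proof}

\begin{theorem}\label{thm:rep}
Every $\xi\in L^2(\Gg_T)$ can be written as $\xi=\xi_0+I(\phi)$ for exactly one
pair $(\xi_0,\phi)\in L^2(\Gg_0)\times\II$. Moreover
$\xi_0=\E[\xi\,|\,\Ff^\Lambda]$.
\end{theorem}

\begin{proof}
By \eqref{eq:mart} and the isometry, $\mathcal R=L^2(\Gg_0)\oplus I(\II)$ is an
orthogonal sum of closed subspaces. This gives uniqueness and the formula for
$\xi_0$. It remains to prove $\mathcal R=L^2(\Gg_T)$; real $\xi$ then have real
representations, by taking real parts.

We first show that each $\zeta$ in \eqref{eq:zeta} belongs to $\mathcal R$. For a
partition $0=t_0<\dots<t_N=T$ take the elementary integrand
\[
\phi=\sum_{r<N}M_{t_r}\,k\,\ind_{(t_r,t_{r+1}]} .
\]
The second identity of Lemma \ref{lem:char} gives
\[
\E\big[\zeta\,\overline{I(\phi)}\big]
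=\sum_{r<N}\E\big[|M_{t_r}|^2(A_{t_r}-A_{t_{r+1}})\big]=\|\phi\|_\II^2 .
\]
Also $\E[\zeta\overline{M_0}]=\E|M_0|^2$ and $M_0\perp I(\phi)$. Thus $M_0$,
$I(\phi)$ and $\zeta-M_0-I(\phi)$ are mutually orthogonal. By Pythagoras'
theorem and the first identity of Lemma \ref{lem:char},
\begin{align*}
\E|\zeta-M_0-I(\phi)|^2
&=\E|\zeta|^2-\E|M_0|^2-\|\phi\|_\II^2\\
&=\E\Big[\ind_G\Big(1-e^{-A_0}
   -\sum_{r<N}e^{-A_{t_r}}(A_{t_r}-A_{t_{r+1}})\Big)\Big].
\end{align*}
The sum is a lower Riemann sum for $\int_0^{A_0}e^{-a}\,da=1-e^{-A_0}$. So the
variable under the expectation lies in $[0,1]$. Since $A$ is continuous, it
tends to $0$ a.s.\ with the mesh of the partition. Dominated convergence yields
$\zeta\in\mathcal R$.

Now let $\eta\in L^2(\Gg_T)$ be orthogonal to $\mathcal R$, and hence to every
$\zeta$. Fix $G$ and the cells, and put
$V=(\mu(\Delta_1),\dots,\mu(\Delta_n))$. The complex Borel measure
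$C\mapsto\E[\eta\ind_{G\cap\{V\in C\}}]$ on $\RR^n$ has zero Fourier transform,
so it vanishes. Any two finite families of cells have a common disjoint
refinement. Hence, up to null sets, the events $G\cap\{V\in C\}$ form a
$\pi$-system that contains $\Omega$ and generates $\Gg_T$. Therefore $\eta=0$.
\end{proof}

\begin{remark}
The exponentials \eqref{eq:zeta} and their totality are classical; see
\cite[Section 4.2]{App09} for the L\'evy case. The integrand $\phi$ is a
discrete form of the non-anticipating derivative of Di Nunno \cite{DN02}. The
closest argument in spirit is that of Last and Penrose \cite{LP11}. They derive
the Poisson representation from the isometry and a covariance identity, which
they obtain from the Fock space representation. Here it suffices to know the
norms for exponentials, and Lemma \ref{lem:char} provides them.
\end{remark}

The martingale version, \cite[Theorem 3.5]{DS14}, follows at once.

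\begin{theorem}
For every square integrable $\GG$-martingale $L$ there is a unique $\phi\in\II$
such that $L_t=\E[L_T\,|\,\Ff^\Lambda]+I_t(\phi)$ a.s.\ for each $t\in[0,T]$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:rep} to $L_T$ and use \eqref{eq:mart}.
\end{proof}

\section{Existence and uniqueness for the BSDE}

From now on all values are real. Let $S$ be the space of $\GG$-adapted processes
with $\E\sup_t|Y_t|^2<\infty$. Let $\Hh$ be the closed subspace of
$L^2(dt\times d\Prob)$ formed by the $\GG$-adapted processes. We equip it with
the equivalent norms
\[
\|f\|_\beta^2=\E\int_0^Te^{\beta t}f_t^2\,dt,\qquad\beta>0 .
\]
For $f\in\Hh$ the process $\int_0^tf_s\,ds$ is adapted, because $\GG$ is
complete.

Let $\Phi$ consist of the Borel functions $\varphi:\RR\to\RR$ whose restriction
to $\RR_0$ is in $L^2(\nu)$. Each $\phi\in\II$ has a representative with
$\phi_t\in\Phi$: replace $\phi_t$ by $0$ on $\RR_0$ when
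$\int\phi_t^2\,d\nu=\infty$, which a.e.\ happens only if $\lambda^H_t=0$. We use
such representatives.

\begin{definition}
A variable $\xi\in L^2(\Gg_T)$ and a function
$g:[0,T]\times[0,\infty)^2\times\RR\times\Phi\times\Omega\to\RR$ are
\emph{standard parameters} if
\begin{enumerate}
\item[i)] $g_t(\lambda_t,Y_t,\phi_t)$ is a $\GG$-adapted process for all
$(Y,\phi)\in S\times\II$;
\item[ii)] $g_\cdot(\lambda_\cdot,0,0)\in\Hh$;
\item[iii)] there is a constant $K$ such that, $dt\times d\Prob$-a.e., for all
$y,y'\in\RR$ and $\varphi,\varphi'\in\Phi$,
\begin{multline*}
|g_t(\lambda_t,y,\varphi)-g_t(\lambda_t,y',\varphi')|\\
\le K\Big(|y-y'|+\sqrt{\lambda^B_t}\,|\varphi(0)-\varphi'(0)|
+\sqrt{\lambda^H_t}\,\|\varphi-\varphi'\|_{L^2(\nu)}\Big).
\end{multline*}
\end{enumerate}
\end{definition}

These are the conditions of \cite[Definition 4.1]{DS14}, required only for the
given $\lambda$. From iii) we get, $dt\times d\Prob$-a.e.,
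\begin{equation}\label{eq:lip}
|g_t(\lambda_t,Y_t,\phi_t)-g_t(\lambda_t,Y'_t,\phi'_t)|^2
\le3K^2\big(|Y_t-Y'_t|^2+|\phi_t-\phi'_t|_\lambda^2\big).
\end{equation}
Together with i) and ii), this shows that $g(\lambda,Y,\phi)$ is a well-defined
element of $\Hh$ for every $(Y,\phi)\in S\times\II$.

\begin{lemma}\label{lem:linear}
For $\xi\in L^2(\Gg_T)$ and $f\in\Hh$, exactly one pair
$(Y,\phi)\in S\times\II$ satisfies
\begin{equation}\label{eq:frozen}
Y_t=\xi+\int_t^Tf_s\,ds-\big(I(\phi)-I_t(\phi)\big),\qquad t\in[0,T].
\end{equation}
If $\xi=0$, then for every $\beta>0$,
\begin{equation}\label{eq:estimate}
\E\int_0^Te^{\beta t}\big(\beta Y_t^2+|\phi_t|_\lambda^2\big)\,dt
\le\frac4\beta\,\|f\|_\beta^2 .
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:frozen} is equivalent to the two equations
\[
\xi+\int_0^Tf_s\,ds=Y_0+I(\phi),\qquad Y_t=Y_0-\int_0^tf_s\,ds+I_t(\phi).
\]
By Theorem \ref{thm:rep}, the first has exactly one solution
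$(Y_0,\phi)\in L^2(\Gg_0)\times\II$. The second then defines an adapted
c\`adl\`ag process $Y$, which lies in $S$ by Doob's inequality.

Let $\xi=0$ and $F_t=\int_t^Tf_s\,ds$. Then $F_t=Y_t+(I(\phi)-I_t(\phi))$, and
the two terms are orthogonal by \eqref{eq:mart}. Hence
\[
\E Y_t^2+\E\int_t^T|\phi_s|_\lambda^2\,ds=\E F_t^2 .
\]
Integrate this against $\delta_0(dt)+\beta e^{\beta t}dt$, which gives mass
$e^{\beta s}$ to $[0,s]$, and drop the term $\E Y_0^2$. The left side of
\eqref{eq:estimate} is then at most $\E Q$, where
\[
Q=F_0^2+\beta\int_0^Te^{\beta t}F_t^2\,dt .
\]
Since $F_T=0$, ordinary integration by parts gives, path by path,
\[
Q=2\int_0^Te^{\beta t}F_tf_t\,dt
\le\frac Q2+\frac2\beta\int_0^Te^{\beta t}f_t^2\,dt .
\]
As $Q$ is finite a.s., we conclude that $\E Q\le(4/\beta)\|f\|_\beta^2$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.5]{DS14}}]\label{thm:main}
For standard parameters $(\xi,g)$, equation \eqref{eq:bsde} has a unique
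solution $(Y,\phi)\in S\times\II$.
\end{theorem}

\begin{proof}
For $f\in\Hh$ let $(Y^f,\phi^f)$ be the solution of \eqref{eq:frozen}, and
define
\[
\Theta:\Hh\to\Hh,\qquad \Theta f=g(\lambda,Y^f,\phi^f).
\]
If $\Theta f=f$, then $(Y^f,\phi^f)$ solves \eqref{eq:bsde}. Conversely, let
$(Y,\phi)\in S\times\II$ solve \eqref{eq:bsde} and put $f=g(\lambda,Y,\phi)$.
Then $(Y,\phi)=(Y^f,\phi^f)$ by Lemma \ref{lem:linear}, so $\Theta f=f$. It
therefore suffices to show that $\Theta$ has exactly one fixed point.

For $f,f'\in\Hh$, the pair $(Y^f-Y^{f'},\phi^f-\phi^{f'})$ solves
\eqref{eq:frozen} with data $(0,f-f')$. Take $\beta=1+12K^2$. Since
$\beta\ge1$, inequalities \eqref{eq:lip} and \eqref{eq:estimate} give
\[
\|\Theta f-\Theta f'\|_\beta^2\le\frac{12K^2}{1+12K^2}\,\|f-f'\|_\beta^2 .
\]
Banach's fixed point theorem completes the proof.
\end{proof}

\begin{remark}
Two standing assumptions of \cite{DS14} were not needed: the stochastic
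continuity of $\lambda$ and the bound $\int_{\RR_0}z^2\,\nu(dz)<\infty$. Nor did
we have to prove that $\GG$ is right-continuous.
\end{remark}

\begin{thebibliography}{EPQ97}

\bibitem[App09]{App09}
D.~Applebaum.
Universal Malliavin calculus in Fock and L\'evy--It\^o spaces.
\emph{Commun. Stoch. Anal.} 3 (2009). arXiv:0808.2593.

\bibitem[CN17]{CN17}
P.~Cheridito and K.~Nam.
BSE's, BSDE's and fixed point problems.
\emph{Ann. Probab.} 45 (2017). arXiv:1410.1247.

\bibitem[DN02]{DN02}
G.~Di Nunno.
Stochastic integral representations, stochastic derivatives and minimal
variance hedging.
\emph{Stoch. Stoch. Rep.} 73 (2002), 181--198.

\bibitem[DE10]{DE10}
G.~Di Nunno and I.~B. Eide.
Minimal-variance hedging in large financial markets: random fields approach.
\emph{Stoch. Anal. Appl.} 28 (2010), 54--85.

\bibitem[DS13]{DS13}
G.~Di Nunno and S.~Sjursen.
On chaos representation and orthogonal polynomials for the doubly stochastic
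Poisson process.
In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VII},
Birkh\"auser, 2013.

\bibitem[DS14]{DS14}
G.~Di Nunno and S.~Sjursen.
BSDEs driven by time-changed L\'evy noises and optimal control.
\emph{Stochastic Process. Appl.} 124 (2014). Statement numbers refer to
arXiv:1312.5120.

\bibitem[EH97]{EH97}
N.~El Karoui and S.-J. Huang.
A general result of existence and uniqueness of backward stochastic
differential equations.
In \emph{Backward Stochastic Differential Equations}, Pitman Res. Notes Math.
Ser. 364, Longman, 1997.

\bibitem[EPQ97]{EPQ97}
N.~El Karoui, S.~Peng and M.~C. Quenez.
Backward stochastic differential equations in finance.
\emph{Math. Finance} 7 (1997), 1--71.

\bibitem[JS03]{JS03}
J.~Jacod and A.~N. Shiryaev.
\emph{Limit Theorems for Stochastic Processes}, second edition. Springer, 2003.

\bibitem[LP11]{LP11}
G.~Last and M.~D. Penrose.
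Martingale representation for Poisson processes with applications to minimal
variance hedging.
\emph{Stochastic Process. Appl.} 121 (2011). arXiv:1001.3972.

\bibitem[LLQ11]{LLQ11}
G.~Liang, T.~Lyons and Z.~Qian.
Backward stochastic dynamics on a filtered probability space.
\emph{Ann. Probab.} 39 (2011), 1422--1448.

\bibitem[PPS18]{PPS18}
A.~Papapantoleon, D.~Possama\"{\i} and A.~Saplaouras.
Existence and uniqueness results for BSDE with jumps: the whole nine yards.
\emph{Electron. J. Probab.} 23 (2018). arXiv:1607.04214.

\bibitem[Yab07]{Yab07}
A.~L. Yablonski.
The Malliavin calculus for processes with conditionally independent increments.
In \emph{Stochastic Analysis and Applications}, Abel Symp. 2, Springer, 2007.

\end{thebibliography}

\end{document}
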